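# Factorization envelopes and enveloping vertex algebras: a short proof by the Cauchy kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nishinaka proved that the factorization envelope of a nonnegatively graded Lie conformal superalgebra $L$, free over $\mathbb C[T]$, recovers the enveloping vertex superalgebra of $L$. We give a short proof, including central extensions and the underlying theorem that extracts a vertex algebra from a prefactorization algebra. The proof rests on two identities for the Cauchy kernel on a disc. We also show that freeness is unnecessary.

## 1. Introduction

**Known results.** Costello and Gwilliam [CG, Ch. 5] extracted vertex algebras from suitable prefactorization algebras on $\mathbb C$, and recovered affine vertex algebras from factorization envelopes. Williams [W] treated the Virasoro algebra, Szczesny, Walters and Williams [SWW] treated toroidal algebras, and Vicedo [V] treated non-chiral versions of the basic examples. Bruegmann [B] gave a bornological extraction theorem for discrete weight spaces.

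The most general result I know is due to Nishinaka [N, Theorems 1–5]. He removes discreteness from the extraction theorem. He then identifies the vertex algebra of the envelope, twisted or untwisted, for every $\frac12\mathbb N$-graded Lie conformal superalgebra that is free over $\mathbb C[T]$. Later work concerns SUSY extraction [Yg] and Wakimoto realizations [Yn].

**What is new.** Sections 3–6 give a simpler proof of Nishinaka's theorems at full strength.

| Step | In [N] | Here |
|---|---|---|
| Vertex algebra axioms | Separate proofs of translation covariance and locality, with a two-variable removable singularity lemma | One contour deformation |
| Weight spaces | Serre duality, an action of distributions on $S^1$, spectral sequences | One explicit homotopy (Lemma 2) and induction |
| Vertex operators | An auxiliary prefactorization algebra built from annuli, a representation of the mode Lie algebra, and a comparison of modes by Serre duality | One explicit boundary (Lemma 4) |

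Section 7 removes the freeness hypothesis, which to my knowledge is new. It is not needed for Nishinaka's statements.

**Credit.** The contour argument of Section 3 is classical [FLM, Appendix]. Lemma 1 and the comparison of word length with a PBW basis follow [CG, N]. Forms like our $e_n$ appear in [CG, W, V, N]. Lemma 2 is a Dolbeault analogue of the usual homotopy for compactly supported de Rham forms, which is applied to envelopes in [BSV]. Lemma 4 is the Ward identity of conformal field theory; compare the derivation of the state-field map in [V]. No result of [N] is used.

## 2. Definitions and statements

### Spaces

A *space* is a complete separated convex bornological superspace over $\mathbb C$. Concretely, it is a directed union of Banach spaces, its *pieces*, with continuous inclusions. A set is bounded if it is bounded in some piece, and closed if it meets each piece in a closed set. Tensor products are completed, and commute with direct sums and cokernels. The pieces of an abstract vector space are its finite-dimensional subspaces.

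A function is holomorphic, or $C^1$, if it is locally so with values in a piece. One piece suffices near any compact set, so the Banach-valued Cauchy theorem applies. Bounded linear maps have closed kernels and commute with derivatives and integrals.

### Prefactorization algebras

A prefactorization algebra $F$ assigns a space to each open $U\subset\mathbb C$. It has bounded, associative, supersymmetric, unital products $F(U_1)\otimes\dots\otimes F(U_n)\to F(U)$ for disjoint $U_i\subset U$.

We assume equivariance under the group generated by translations $\tau_z$ and rotations $\sigma_t$, where $t\in\mathbb R/4\pi\mathbb Z=\mathrm{Spin}(2)$ rotates by $e^{it}$. A vector has *weight* $\Delta\in\frac12\mathbb Z$ if $\sigma_ta=e^{i\Delta t}a$. A subscript $\Delta$ denotes the weight space. The purely even, $S^1$-equivariant, integer-graded setting is a special case.

Let $D_R=\{|\zeta|<R\}$ for $0<R\le\infty$. Given $a_i\in F(D_{r_i})$, write
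$$a_1(z_1)\cdots a_n(z_n)\in F(D_R)$$
for the product of the $\tau_{z_i}a_i$. It is defined when the discs $z_i+\overline{D}_{r_i}$ are disjoint and lie in $D_R$. Call $F$ *amenably holomorphic* if:

- **(A1)** these products are holomorphic in $(z_1,\dots,z_n)$;
- **(A2)** $F(D_R)_\Delta=0$ for $\Delta\ll0$;
- **(A3)** $F(D_r)_\Delta\to F(D_R)_\Delta$ is bijective for $0<r<R\le\infty$.

By (A3), the vector space $\mathbf V(F)=\bigoplus_\Delta F(D_R)_\Delta$ does not depend on $R$.

**Theorem A.** *If $F$ is amenably holomorphic, then $\mathbf V(F)$ is a $\frac12\mathbb Z$-graded vertex superalgebra. Its vacuum $\mathbf 1$ is the unit, and*
$$Ta=\partial_z a(z)|_{z=0},\qquad a_{(n)}b=\operatorname{Res}_{z=0}z^n\,a(z)b(0).$$

### The envelope

Let $L$ be a $\frac12\mathbb N$-graded Lie conformal superalgebra. Thus $T$ raises weights by $1$, and $x_{(n)}y$ has weight $\Delta_x+\Delta_y-n-1$. Let $\widehat L=L\oplus\mathbb CK$ be the central extension by a graded 2-cocycle, with $K$ even of weight $0$ and $TK=0$.

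Let $\Omega(U)=\Omega^0(U)\oplus\Omega^1(U)$ be the compactly supported Dolbeault complex, and let $\partial=\partial/\partial\zeta$ act on coefficients. Put
$$\mathfrak g(U)=\bigl(\Omega(U)\otimes L\bigr)\big/\,\overline{\operatorname{im}(\partial\otimes1+1\otimes T)}\ \oplus\ \mathbb Cc,$$
with $c$ in degree $1$. For $f\in\Omega^0$ and $\alpha\in\Omega^1$, use the notation
$$f\otimes K=0,\qquad \alpha\otimes K=\Bigl(\frac1{2\pi i}\int\alpha\wedge d\zeta\Bigr)c.$$
The dg Lie structure of [N] is then given, for $x,y\in\widehat L$, by
$$\bar\partial(\xi\otimes x)=\bar\partial\xi\otimes x,\qquad[\xi\otimes x,\xi'\otimes y]=\sum_{k\ge0}\frac1{k!}\,\partial^k\xi\wedge\xi'\otimes x_{(k)}y.\tag{1}$$
For the untwisted envelope, omit $K$ and $c$ everywhere and put $\widehat L=L$.

Translations and rotations act on forms by push-forward. So $\zeta$ has weight $-1$, while $\bar\zeta$ and $d\bar\zeta$ have weight $1$. In addition, $\sigma_t$ multiplies the factor $x$ in $\xi\otimes x$ by $e^{i(\Delta_x-1)t}$. The element $c$ is fixed.

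The Chevalley–Eilenberg complex is $C(U)=\bigoplus_\ell\operatorname{Sym}^\ell(\mathfrak g(U)[1])$. We call $\ell$ the *length*. Elements of $\mathfrak g^1$ have homological degree $0$, and those of $\mathfrak g^0$ have degree $1$. The differential is $d=-\bar\partial+\delta$. Here $\bar\partial$ acts as an odd derivation, and $\delta$ brackets pairs of factors, lowering length by one. In particular,
$$d(ub)=-(\bar\partial u)\,b+\operatorname{ad}(u)\,b\qquad(u\in\mathfrak g^0,\ b\in C_0),\tag{2}$$
where $\operatorname{ad}(u)$ is the derivation extending $[u,-]$.

The *factorization envelope* is $F_L(U)=\ker d/\overline{\operatorname{im}d}$. Its products come from multiplying chains with disjoint supports, which is a chain map. Koszul signs from homological degree will not affect $\mathbf V(F_L)$, which turns out to lie in degree $0$.

**Theorem B.** *The envelope $F_L$ is amenably holomorphic, and $\mathbf V(F_L)$ is isomorphic to the enveloping vertex superalgebra $V(\widehat L)$ as a graded vertex superalgebra.*

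Nishinaka's main theorem is the *free* case, in which $L=\mathbb C[T]\otimes E$ for a graded subsuperspace $E$.

### Standard facts used

**(S1) Test functions** [CG, §3.5]. The complex $\Omega(U)^{\otimes p}$ is the compactly supported Dolbeault complex of $U^p$. A set of forms is bounded when it has common compact support and each derivative is uniformly bounded.

Thus a chain is a finite sum of terms $\xi\otimes x^1\cdots x^p\,c^k$, with $\xi$ a form on $U^p$. It is *supported in* $D_r$ if the forms $\xi$ can be taken with support in $D_r^p$.

A smooth family of forms with locally common compact support is $C^1$ in our sense. Indeed, its parameter derivatives of order at most $2$ over a compact ball form a bounded set. The closed absolutely convex hull of this set spans a piece, in which Taylor's formula applies.

**(S2) The Cauchy transform** [H, §1.2]. The operator
$$G(a\,d\bar\zeta)(\zeta)=\frac1\pi\int\frac{a(w)}{\zeta-w}\,d^2w$$
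maps $\Omega^1(\mathbb C)$ boundedly to $C^\infty(\mathbb C)$ and commutes with $\partial$ and rotations. It satisfies $\bar\partial G\alpha=\alpha$ and $G\bar\partial f=f$ for compactly supported $\alpha$ and $f$.

**(S3) Borcherds' axioms** [K, §4.8]. Products $a_{(n)}b$ that vanish for $n\gg0$ define a vertex superalgebra, with $Ta=a_{(-2)}\mathbf 1$, provided that $\mathbf 1_{(n)}a=\delta_{n,-1}a$ for all $n$, that $a_{(n)}\mathbf 1=\delta_{n,-1}a$ for $n\ge-1$, and that for all $k,m,n\in\mathbb Z$,
$$\sum_{i\ge0}\binom mi(a_{(k+i)}b)_{(m+n-i)}v=\sum_{i\ge0}(-1)^i\binom ki\Bigl(a_{(m+k-i)}b_{(n+i)}v-(-1)^{k+|a||b|}b_{(n+k-i)}a_{(m+i)}v\Bigr).\tag{3}$$

**(S4) Enveloping vertex superalgebras** [K, §4.7], [P], [BK, §7]. Every Lie conformal homomorphism from $\widehat L$ to a vertex superalgebra extends to a vertex homomorphism on $V(\widehat L)$. Given an ordered homogeneous basis of $\widehat L$, the vectors $(y_1)_{(-1)}\cdots(y_\ell)_{(-1)}\mathbf 1$ form a basis of $V(\widehat L)$. Here $y_1\cdots y_\ell$ runs over the ordered monomials with no repeated odd factor.

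## 3. Proof of Theorem A

By (A3), elements of $\mathbf V(F)$ can be represented in arbitrarily small discs. Their products are therefore defined and holomorphic at all tuples of distinct points, compatibly with enlarging $R$.

Equivariance gives $\sigma_t\bigl(a(z)b(0)\bigr)=e^{i(\Delta_a+\Delta_b)t}a(e^{it}z)b(0)$. Hence $a_{(n)}b$ has weight $\Delta_a+\Delta_b-n-1$. It lies in $\mathbf V(F)$, and vanishes for $n\gg0$ by (A2).

The unit has weight $0$ and satisfies $\mathbf 1(z)a(0)=a$ and $a(z)\mathbf 1(0)=a(z)$. The latter function is holomorphic at $0$, with value $a$. This gives the vacuum axioms and $a_{(-2)}\mathbf 1=Ta$.

For $w\ne w'$ and small $\rho$, the map $F(D_\rho)\to F(\mathbb C)$, $u\mapsto u(w)v(w')$, is bounded. By associativity it sends $a(z-w)b(0)$ to $a(z)b(w)v(w')$. Since it commutes with residues,
$$\operatorname{Res}_{z=w}(z-w)^k\,a(z)b(w)v(w')=(a_{(k)}b)(w)\,v(w').\tag{4}$$

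Let $\Phi=z^mw^n(z-w)^k\,a(z)b(w)v(0)$. Cauchy's theorem in $z$ gives
$$\oint_{|w|=1}\oint_{|z-w|=1/4}\Phi\,dz\,dw=\oint_{|z|=2}\oint_{|w|=1}\Phi\,dw\,dz-\oint_{|w|=1}\oint_{|z|=1/2}\Phi\,dz\,dw.$$
In the first integral, expand $z^m$ in powers of $(z-w)/w$. In the second and third, expand $(z-w)^k$ in powers of $w/z$ and $z/w$ respectively. These series converge uniformly on the contours. Evaluate the inner integrals by (4) and supersymmetry, and the outer integrals by the definition of the products. The result is (3). ∎

## 4. Holomorphy of the envelope

**Lemma 1.** *The chains $\tau_{z_1}a_1\cdots\tau_{z_n}a_n$ are $C^1$ in $(z_1,\dots,z_n)$, and $F_L$ satisfies (A1).*

*Proof.* The first claim follows from (S1).

Define $\iota(f\,d\bar\zeta\otimes x)=f\otimes x$, with $\iota c=0$ and $\iota\mathfrak g^0=0$. Contraction with $\partial/\partial\bar\zeta$ is an odd derivation of $\Omega$ commuting with $\partial$. By (1), $\iota$ is therefore an odd derivation of the bracket, so its extension to $C(U)$ anticommutes with $\delta$. Hence $d\iota+\iota d$ is the derivation induced by $-\partial/\partial\bar\zeta$. For a cycle $a$, this says
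$$\partial_{\bar z}\,\tau_za=d(\tau_z\iota a).$$
Thus every $\partial_{\bar z_i}$ of a product of disjointly supported translated cycles is a boundary. The class of the product is $C^1$ and satisfies the Cauchy–Riemann equations. ∎

## 5. A basis of each weight space

In Sections 5 and 6, assume that $L=\mathbb C[T]\otimes E$. Since $\xi\otimes T^nx=(-\partial)^n\xi\otimes x$, we have $\mathfrak g(U)=\Omega(U)\otimes E\oplus\mathbb Cc$.

Choose a homogeneous basis $X$ of $E$. The elements $x_n=T^nx/n!$, for $x\in X$ and $n\geq0$, together with $K$, form a basis of $\widehat L$. Order it. The ordered monomials with no repeated odd factor form a basis of $S=\operatorname{Sym}\widehat L$.

A *cutoff* in $D_R$ is a radial function $\chi\in C_c^\infty(D_R)$ equal to $1$ near $0$. For $n\geq 0$, put
$$e_n^\chi=\zeta^{-n-1}\bar\partial\chi,\qquad m_n(\alpha)=\frac1{2\pi i}\int\zeta^n\,d\zeta\wedge\alpha.$$
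The form $e_n^\chi$ has weight $n+1$. Stokes' theorem gives $m_n\bar\partial=0$ and $m_n(e_k^\chi)=\delta_{nk}$.

Define an algebra map $s_\chi:S\to C_0(D_R)$ by
$$s_\chi(x_n)=e_n^\chi\otimes x,\qquad s_\chi(K)=e_0^\chi\otimes K=-c.$$
A *lift* of a monomial $y_1\cdots y_\ell$ is a chain $s_{\chi_1}(y_1)\cdots s_{\chi_\ell}(y_\ell)$, with arbitrary cutoffs $\chi_i$. It is a cycle with the same weight and length as the monomial.

In the other direction, define $M:C(D_R)_\Delta\to S_\Delta$ to be zero in positive degrees. In degree $0$, for $\alpha\in\Omega^1(D_R)^{\otimes p}$ and $x^i\in X$, put
$$M(\alpha\otimes x^1\cdots x^p\,c^k)=\sum_{n_1,\dots,n_p\ge0}(m_{n_1}\otimes\dots\otimes m_{n_p})(\alpha)\;x^1_{n_1}\cdots x^p_{n_p}(-K)^k.$$
Here $\alpha$ has a definite weight, and a moment vanishes unless $\sum(n_i+1)$ equals that weight. So the sum is finite, and $M$ takes bounded sets to bounded subsets of finite-dimensional spaces. The map $M$ preserves length, satisfies $M\bar\partial=0$, and sends each lift to its monomial.

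**Lemma 2.** *Let $\chi$ be a cutoff in $D_R$ equal to $1$ near $\overline D_r$. There is a bounded operator $H$ of degree $1$ on $C(D_R)$, preserving weight and length, such that*
$$a=s_\chi Ma+\bar\partial Ha+H\bar\partial a\tag{5}$$
*for every $a\in C(D_R)_\Delta$ supported in $D_r$.*

*Proof.* On $\Omega(D_R)$ put $h\alpha=\chi G\alpha$ and $hf=0$. This operator is bounded and commutes with rotations. By (S2), the chain map $P=1-\bar\partial h-h\bar\partial$ is
$$Pf=(1-\chi)f,\qquad P\alpha=(1-\chi)\alpha-(G\alpha)\,\bar\partial\chi.$$
Suppose that $f$ and $\alpha$ are supported in $D_r$. The geometric series for the Cauchy kernel gives
$$G\alpha=-\sum_{n\ge0}m_n(\alpha)\zeta^{-n-1}\qquad(|\zeta|>r),\tag{6}$$
so $Pf=0$ and $P\alpha=\sum_nm_n(\alpha)e_n^\chi$.

On $(\Omega(D_R)[1]\otimes E)^{\otimes p}$, consider
$$\sum_{i=1}^pP^{\otimes(i-1)}\otimes h\otimes1^{\otimes(p-i)}.$$
Its anticommutator with $\bar\partial$ telescopes to $1-P^{\otimes p}$. Average its conjugates under the symmetric group, and extend $\mathbb C[c]$-linearly. This defines $H$.

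It remains to compute $P^{\otimes p}$ on a chain of weight $\Delta$ supported in $D_r$. In positive degree, every term is killed by some factor $1-\chi(\zeta_i)$. In degree $0$, expanding the Cauchy kernel in each variable gives $s_\chi M$. ∎

**Proposition 3.** *Choose any lift in $D_R$ of each basis monomial of $S_\Delta$. The classes of these lifts form a basis of $F_L(D_R)_\Delta$. Consequently $F_L$ satisfies (A2) and (A3).*

*Proof.* Write $C=C(D_R)_\Delta$. The lifts define a chain map $s:S_\Delta\to C$, where $S_\Delta$ sits in degree $0$. It satisfies $Ms=1$.

*Step 1: $s$ is a quasi-isomorphism.* As a $\bar\partial$-complex, $C/sS_\Delta$ is isomorphic to $\ker M$. This is acyclic by (5), since every chain is supported in some $D_r$ with $r<R$.

Now let $a$ be a $d$-cycle in $C/sS_\Delta$. Its component of greatest length is a $\bar\partial$-cycle, hence equals $\bar\partial b$ for some $b$ of that length. Then $a+db$ is a shorter cycle. By induction, $C/sS_\Delta$ is $d$-acyclic.

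*Step 2: the inverse is bounded.* By Step 1, there is a unique linear map $N:C\to S_\Delta$ that vanishes in positive degrees and satisfies $Nd=0$ and $Ns=1$. A bounded set $B\subset C_0$ has bounded length and is supported in a single $D_r$ with $r<R$. Since $\bar\partial=\delta-d$, equation (5) gives
$$Na=Ns_\chi Ma+N\delta Ha\qquad(a\in B).$$
The set $M(B)$ is bounded in a finite-dimensional space. The set $\delta H(B)$ is bounded and has smaller maximal length than $B$. By induction, $N(B)$ is bounded.

*Step 3: passage to $F_L$.* The average
$$\pi_\Delta a=\frac1{4\pi}\int_0^{4\pi}e^{-i\Delta t}\sigma_ta\,dt$$
is a bounded chain projection $C(D_R)\to C$, by (S1). A class $[a]$ of weight $\Delta$ equals $[\pi_\Delta a]$, so the lifts span by Step 1. The bounded map $N\pi_\Delta$ kills $\operatorname{im}d$, and hence kills its closure. Since $N\pi_\Delta s=1$, the classes of the lifts are independent.

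Finally, (A2) holds because $S_\Delta=0$ for $\Delta<0$. For (A3), choose all the lifts in the smaller disc. ∎

Thus $F_L$ is amenably holomorphic, and Theorem A applies to it.

## 6. The Ward identity and the isomorphism

We now take $R=\infty$. Define a map preserving weight and parity,
$$j:\widehat L\to\mathbf V(F_L),\qquad j(x)=[e_0^\chi\otimes x].$$
It is independent of $\chi$, because $e_0^\chi-e_0^\psi=\bar\partial\bigl((\chi-\psi)/\zeta\bigr)$.

If $b$ is supported in $D_r$, then by (1) the chain $\operatorname{ad}(f\otimes x)b$ depends only on $f|_{D_r}$. So it makes sense for any $f$ smooth near $\overline D_r$.

**Lemma 4.** *Let $b\in C_0(\mathbb C)$ be a weight vector supported in $D_r$, and let $\chi$ be a cutoff equal to $1$ near $\overline D_r$. For $x\in\widehat L$ and $n\ge0$,*
$$j(x)_{(-n-1)}[b]=[(e_n^\chi\otimes x)\,b],\qquad j(x)_{(n)}[b]=[\operatorname{ad}(\zeta^n\otimes x)\,b].$$

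*Proof.* Choose $\varepsilon>0$ such that $\chi=1$ on $D_{r+4\varepsilon}$. Put $\rho=r+2\varepsilon$, and let $\psi$ be a cutoff in $D_\varepsilon$. For $|z|=\rho$, set
$$u_z=\frac{\psi(\zeta-z)-\chi(\zeta)}{\zeta-z}\otimes x.$$
The numerator vanishes near $\zeta=z$, so $u_z\in\mathfrak g^0(\mathbb C)$. On $D_r$ we have $u_z=(z-\zeta)^{-1}\otimes x$. Moreover,
$$\bar\partial u_z=\tau_z(e_0^\psi\otimes x)-\frac{\bar\partial\chi}{\zeta-z}\otimes x.$$
Since $d(u_zb)$ has class zero, equation (2) gives
$$j(x)(z)\,[b](0)=\Bigl[\Bigl(\frac{\bar\partial\chi}{\zeta-z}\otimes x\Bigr)b\Bigr]+\Bigl[\operatorname{ad}\Bigl(\frac1{z-\zeta}\otimes x\Bigr)b\Bigr].$$
Take Laurent coefficients by integrating over $|z|=\rho$. By (S1), we may integrate the coefficient forms pointwise in $\zeta$. In the first term $|\zeta|>\rho$, and the kernel is $\sum_{n\ge0}z^n\zeta^{-n-1}$. In the second term $|\zeta|<\rho$, and the kernel is $\sum_{n\ge0}z^{-n-1}\zeta^n$. Both formulas follow. ∎

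**Proof of Theorem B in the free case.** We first show that $j$ is a Lie conformal homomorphism. Differentiating $\tau_z$ gives
$$Tj(x)=[-\partial e_0^\chi\otimes x]=[e_0^\chi\otimes Tx]=j(Tx).$$
For $n\ge0$, Lemma 4 and (1) give
$$j(x)_{(n)}j(y)=\sum_{k=0}^n\binom nk[\zeta^{n-k}e_0^\chi\otimes x_{(k)}y]=j(x_{(n)}y),$$
because $\zeta^qe_0^\chi=\bar\partial(\zeta^{q-1}\chi)$ for $q\ge1$. By (S4), $j$ extends to a homomorphism of graded vertex superalgebras
$$\theta:V(\widehat L)\to\mathbf V(F_L).$$

In any vertex superalgebra, $(T^na/n!)_{(-1)}=a_{(-n-1)}$. The first formula of Lemma 4 therefore says that $j(y)_{(-1)}[b]=[s_\chi(y)b]$ for every basis element $y$ of $\widehat L$. Applying this repeatedly, with successively larger cutoffs, gives
$$\theta\bigl((y_1)_{(-1)}\cdots(y_\ell)_{(-1)}\mathbf 1\bigr)=[s_{\chi_1}(y_1)\cdots s_{\chi_\ell}(y_\ell)].$$
The right side is the class of a lift of $y_1\cdots y_\ell$. By (S4) and Proposition 3, $\theta$ takes a basis to a basis. ∎

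This completes the proof of Nishinaka's theorems, in the even and super cases, twisted and untwisted.

## 7. Removing freeness

Freeness was used only to choose the basis of $\widehat L$, to define $M$, and to prove Lemma 2. We now supply these for an arbitrary $\frac12\mathbb N$-graded $L$.

**The basis.** Choose a homogeneous basis of $L/TL$ adapted to the images of $\ker T\subset\ker T^2\subset\cdots\subset L$. Lift each basis vector to a homogeneous $x\in\ker T^{k(x)}$ with $k(x)$ minimal, where $\ker T^\infty$ means $L$. Call the resulting set $X$, and its span $E$.

The set $X$ generates $L$ over $\mathbb C[T]$, because weights are bounded below. The elements $x_n=T^nx/n!$ with $n<k(x)$ are also independent. Indeed, let $n$ be the least index in a nontrivial relation. The relation reads $T^ny=0$, where $y$ is, modulo $TL$, a nontrivial combination of elements $x$ with $k(x)>n$. This contradicts the choice of basis.

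Hence $L=\bigoplus_{x\in X}\mathbb C[T]x$, and
$$\mathfrak g(U)=\bigoplus_{x\in X}Q_{k(x)}(U)\otimes x\ \oplus\ \mathbb Cc,\qquad Q_k=\Omega/\overline{\partial^k\Omega},\quad Q_\infty=\Omega.$$
As a space with $\bar\partial$ and rotations, $C(D_R)$ is thus a quotient of the one built from $\Omega(D_R)\otimes E$. Every bounded set of weight $\Delta$ has a bounded set of representatives there. By averaging, these can be taken of weight $\Delta$.

**The map $M$.** Use the same formula, with $x_n=0$ for $n\ge k(x)$. It is well defined because $m_n\partial^k=0$ for $n<k$. Define $s_\chi$ on the new basis as before.

**The homotopy.** Fix a finite $k$. We use the following observation.

> $(\ast)$ A smooth function of weight $q\ge k$, with compact support in $D_R\setminus\{0\}$, lies in $\partial^kC_c^\infty(D_R)$.

Such a function has the form $\varphi(|\zeta|^2)\bar\zeta^q$. It equals $\partial\bigl(\varphi_1(|\zeta|^2)\bar\zeta^{q-1}\bigr)$, where $\varphi_1(t)=-\int_t^\infty\varphi$. Repeating this $k$ times proves $(\ast)$. In particular, $e_n^\chi=0$ in $Q_k(D_R)$ for $n\ge k$.

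Let $\Pi_{>k}$ retain the terms of weight greater than $k$ in the angular Fourier series of a smooth function on $\mathbb C$. Integration by parts in the angle shows that the terms decay rapidly in every $C^m$ norm on discs. So $\Pi_{>k}$ is bounded, and the Fourier series of a test function converges in a piece. For $\alpha\in\Omega^1(D_R)$, put
$$h_k\alpha=G\alpha-(1-\chi)\Bigl(\Pi_{>k}G\alpha-\sum_{n<k}m_n(\alpha)\zeta^{-n-1}\Bigr).$$
By (6), the expression in large parentheses equals $G\alpha$ outside any centred disc containing the support of $\alpha$. Therefore $h_k$ is a bounded, rotation-equivariant map into $\Omega^0(D_R)$. It agrees with $h$ on forms supported in $D_r$.

To see that $h_k$ descends to $Q_k$, let $\beta\in\Omega^1(D_R)$ and $v=\Pi_{>0}G\beta$. Since $\partial$ raises weights by one,
$$h_k\partial^k\beta=\partial^kG\beta-(1-\chi)\partial^kv=\partial^k\bigl(G\beta-(1-\chi)v\bigr)-[\partial^k,\chi]\,v.$$
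By (6), the function $G\beta-(1-\chi)v$ has compact support in $D_R$. The last term has compact support in $D_R\setminus\{0\}$ and contains only weights greater than $k$. By $(\ast)$, it lies in $\overline{\partial^k\Omega^0(D_R)}$. So $h_k$ descends.

Now repeat the proof of Lemma 2, using $h_{k(x)}$ on the summand of $x$, with $h_\infty=h$. On representatives supported in $D_r$, the operator $P^{\otimes p}$ has the same formula as before. The terms with some $n_i\ge k(x^i)$ vanish in the quotient, so this operator is again $s_\chi M$. Thus (5) holds. Proposition 3 and Section 6 apply unchanged, which proves Theorem B for every $L$. ∎
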